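\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{openproblem}{Open Problem}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Federer's characterization of sets of finite perimeter\\
with the optimal density threshold
\footnote{{\it Keywords\,}: metric measure space, finite perimeter, Federer's characterization, strong boundary, lower density, obstacle problem.}}
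\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete metric space with a doubling measure and a Poincar\'e inequality, we show that $E$ is of finite perimeter if and only if $\cH(\Gamma_{1/2}E)<\infty$. Here $\Gamma_{1/2}E$ consists of the points near which, at every small scale, $E$ and its complement each have density at least $1/2-\eps$ in some ball of comparable size, for every $\eps>0$. The number $1/2$ is optimal. Our theorem strengthens Lahti's characterization by the strong boundary. For the latter, in $\R^n$, we raise the admissible lower density from $2^{-(26+o(1))n^2}$ to $2^{-7n-2}$, and show that it cannot be made independent of $n$.
\end{abstract}

\section{Introduction}

By a theorem of Federer \cite[Section 4.5.11]{Fed}, a measurable set $E\subset\R^n$ has finite perimeter exactly when its measure theoretic boundary $\partial^*E$ has finite codimension one Hausdorff measure $\cH$. In a complete metric space $X$ with a doubling measure $\mu$ and a Poincar\'e inequality, the necessity of this condition is due to Ambrosio \cite{A1}. Lahti proved sufficiency, first with the larger $1$-fine boundary $\partial^1I_E$ in place of $\partial^*E$ \cite{L1}, and then with $\partial^*E$ itself \cite{L2}. A shorter proof was found by Eriksson-Bique \cite{EB}, and a capacitary variant appears in \cite{LL}.

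The strongest result of this kind known to us concerns the \emph{strong boundary}
\[
\Sigma_\beta E:=\Big\{x\in X:\ \liminf_{r\to0}\,[E]_{B(x,r)}\ge\beta\ \text{ and }\ \liminf_{r\to0}\,[X\setminus E]_{B(x,r)}\ge\beta\Big\},
\]
where $[E]_A:=\mu(E\cap A)/\mu(A)$. Answering a question of Chleb\'ik \cite{Chl}, Lahti \cite{L3} showed that $\cH(\Sigma_\beta E)<\infty$ implies finite perimeter for a small $\beta>0$ that depends on the space. In $\R^n$, $n\ge2$, his constant is $n^{13n/2}2^{-26n^2-64n-15}\omega_n^{-13}$, where $\omega_n$ is the volume of the unit ball. This is far from the density $1/2$ that a set of finite perimeter in $\R^n$ has at $\cH$-almost every point of $\partial^*E$. The threshold $1/2$ was reached in \cite{Chl}, but only in $\R^n$ and only for upper densities, that is, along a sequence of scales.

In this paper we reach the threshold $1/2$ at all small scales and in all the above spaces, by allowing the balls to be off-center. For $0<\theta<1$ we define the \emph{$\theta$-boundary} $\Gamma_\theta E$ as the set of points $x$ with the following property. For every $\eps>0$ there is $\delta>0$ such that every sufficiently small ball $B(x,r)$ contains balls $B,B'$ of radius at least $\delta r$ with
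\[
[E]_B\ge\theta-\eps\qquad\text{and}\qquad [X\setminus E]_{B'}\ge1-\theta-\eps.
\]
In $\R^n$ one can deform $B$ into $B'$, so this says that $B(x,r)$ contains a ball of comparable size in which the density of $E$ is within $\eps$ of $\theta$.

Our main result is as follows; the notation is explained in Section \ref{sec:prelis}.

\begin{theorem}\label{thm:main}
Let $0<\theta<1$. There are constants $C=C(C_d,C_P,\lambda)$ and $\beta=\beta(\theta,C_d,C_P,\lambda)>0$ such that for every open set $\Om\subset X$ and every $\mu$-measurable set $E\subset X$,
\[
P(E,\Om)\le C\,\cH(\Gamma_\theta E\cap\Sigma_\beta E\cap\Om).
\]
Moreover, $P(E,\Om)<\infty$ if and only if the right-hand side is finite, and in that case $\cH$-almost every point of $\partial^*E\cap\Om$ belongs to $\Gamma_\theta E\cap\Sigma_\beta E$.
\end{theorem}

Since $\Gamma_\theta E\cap\Sigma_\beta E\subset\Sigma_\beta E\subset\partial^*E\subset\partial^1I_E$, this contains the sufficiency theorems of \cite{L1,L2,L3}, none of which is used in the proof. The two thresholds $\theta$ and $1-\theta$ cannot be replaced by any pair of numbers with sum greater than $1$. In particular $1/2$ is the best symmetric threshold.

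Off-center balls are indispensable for a threshold that does not depend on the space, even among Euclidean spaces.

\begin{theorem}\label{thm:Euclid}
Let $X=\R^n$ with the Lebesgue measure, $n\ge2$.
\begin{itemize}
\item[(a)] For $\theta=1/2$, Theorem \ref{thm:main} holds with $\beta=2^{-7n-2}$.
\item[(b)] If $\min\{1/2-8^{-n},\,5n^{-1/2}\log n\}<\beta\le1/2$, then there is a measurable set $E\subset\R^n$ with $\cH(\Sigma_\beta E)=0$ and $P(E,\R^n)=\infty$.
\end{itemize}
\end{theorem}

For $n=1$, the best $\beta$ for which every nontrivial set has a point in $\Sigma_\beta E$ is the subject of a problem of Kolyada, solved by Kurka \cite{Kur}.

To prove Theorem \ref{thm:main} we attach to $E$, at each scale, a double obstacle problem whose obstacles are defined by the dyadic martingale of $\chi_E$. The obstacles may be violated at a cost comparable to Hausdorff content. We show that the part of the space that is far from the points where the densities approach $\theta$ can be discarded without lowering the minimal energy. As no constant is lost in this step, it can be repeated at every scale. The use of perimeter minimizers and their density bounds in this problem goes back to \cite[Section 5]{L1} and \cite{L3}, and our stopping time estimate plays the role of the maximal function argument in \cite[Section 3]{L3}.

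Necessity is noted in Section \ref{sec:boundary}, and sufficiency is proved in Section \ref{sec:sufficiency}. The optimality of the thresholds and Theorem \ref{thm:Euclid} are proved in Section \ref{sec:Euclid}.

\section{Preliminaries}\label{sec:prelis}

This section fixes the setting and collects the standard facts that we use.

Throughout, $(X,d)$ is a complete metric space with at least two points, and $\mu$ is a Borel regular outer measure such that
\[
0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty
\]
for all open balls. Closed bounded subsets of $X$ are then compact. We write $\overline B(x,r):=\{y:d(x,y)\le r\}$ and $N_t(A):=\{y:d(y,A)<t\}$, with $d(y,\emptyset)=\infty$.

A Borel function $g\ge0$ is an upper gradient of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with end points $x,y$. We assume a $(1,1)$-Poincar\'e inequality: for some $C_P,\lambda\ge1$,
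\[
\frac1{\mu(B(x,r))}\int_{B(x,r)}|u-u_{B(x,r)}|\,d\mu\le\frac{C_Pr}{\mu(B(x,\lambda r))}\int_{B(x,\lambda r)}g\,d\mu
\]
for all balls, all $u\in L^1_{\loc}(X)$, and all upper gradients $g$ of $u$. Here $u_B$ is the mean of $u$ on $B$. We call $C_d,C_P,\lambda$ the \emph{data}, and $C$ denotes constants that depend only on the data.

For $A\subset X$, let $\cH_R(A)$ be the infimum of $\sum_l\mu(B(x_l,t_l))/t_l$ over finite or countable coverings of $A$ by balls with $t_l\le R$. Let $\cH(A):=\lim_{R\to0}\cH_R(A)$. In $\R^n$ this is comparable to $\cH^{n-1}$.

The sets $I_E$ and $O_E$ consist of the points where $[E]_{B(x,r)}$ tends to $1$ and to $0$, respectively, as $r\to0$. We put $\partial^*E:=X\setminus(I_E\cup O_E)$. If $E$ is measurable, then $I_E$ and $O_E$ agree with $E$ and $X\setminus E$ up to $\mu$-null sets.

For an open set $U$ and $u\in L^1_{\loc}(U)$, the total variation $\|Du\|(U)$ is the infimum of $\liminf_i\int_Ug_i\,d\mu$, taken over locally Lipschitz functions $u_i\to u$ in $L^1_{\loc}(U)$ and their upper gradients $g_i$ in $U$. The perimeter is $P(F,U):=\|D\chi_F\|(U)$. We use the following facts from \cite[Theorems 3.4 and 3.7, Proposition 4.2]{M}; for the first see also \cite[Section 5]{AD}.
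\begin{itemize}
\item $P(F,\cdot)=P(X\setminus F,\cdot)$ extends to a Borel measure, possibly infinite.
\item $P(\cdot,U)$ is lower semicontinuous under convergence in $L^1_{\loc}(U)$. If $\sup_iP(F_i,U)<\infty$, then a subsequence of $\chi_{F_i}$ converges in $L^1_{\loc}(U)$.
\item The coarea formula $\|Du\|(U)=\int_{\R}P(\{u>t\},U)\,dt$ holds.
\end{itemize}

Let $F$ be measurable. For measurable $S\subset B=B(x,r)$ with $\mu(S)>0$, we have $\mu(S\cap F)\mu(S\setminus F)/\mu(S)\le\int_S|\chi_F-(\chi_F)_B|\,d\mu$. Hence the Poincar\'e inequality gives
\begin{equation}\label{eq:iso1}
\mu(S\cap F)\,[X\setminus F]_S\le C_Pr\,P(F,B(x,2\lambda r)).
\end{equation}
There is also $\sigma=\sigma(C_d)>0$ such that
\begin{equation}\label{eq:iso2}
\mu(B\cap F)\le Cr\,[F]_B^\sigma\,P(F,B(x,2\lambda r))\qquad\text{whenever }[F]_B\le1/2;
\end{equation}
see \cite[Section 2]{L1}. If $P(E,\Om)<\infty$, then by \cite[Theorem 5.3]{A1},
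\begin{equation}\label{eq:Ambrosio}
\cH(\partial^*E\cap A)\le C\,P(E,A)\qquad\text{for all Borel sets }A\subset\Om.
\end{equation}

By \cite[Theorem 2.1]{KRS} there are partitions $\cD_k$, $k\ge0$, of $X$ into Borel sets called \emph{cubes}, with the following properties. Each $\cD_{k+1}$ refines $\cD_k$, and every $Q\in\cD_k$ has a center $z_Q$ with
\[
B(z_Q,ar_k)\subset Q\subset B(z_Q,r_k),\qquad\diam Q\le r_k,\qquad r_k=r_0q^k.
\]
One can take $r_0=3$, $q=1/4$, and $a=1/18$. In $\R^n$ we instead use the usual half-open dyadic cubes, with $r_0=\sqrt n$, $q=1/2$, and $a=1/(2\sqrt n)$. In both cases $q\le1/2$. Each cube is understood to carry its generation, and we write $r(Q):=r_k$ for $Q\in\cD_k$. A bounded set meets only finitely many cubes of each generation.

We shall modify sets by means of the following standard cutoff argument.

\begin{lemma}\label{lem:cut}
Let $U$ be open, $F$ measurable, $H$ closed, and $t>0$, with $\mu(N_t(H))<\infty$. Then there is a closed set $G$ with $H\subset G\subset N_t(H)$ and
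\[
P(F\setminus G,U)\le P(F,U\setminus H)+\frac2t\,\mu(F\cap N_t(H)\setminus H).
\]
\end{lemma}

\begin{proof}
We may assume that $P(F,U\setminus H)<\infty$. Choose locally Lipschitz functions $0\le f_i\le1$ on $U\setminus H$ that converge to $\chi_F$ almost everywhere and have upper gradients $g_i$ with $\int_{U\setminus H}g_i\,d\mu\to P(F,U\setminus H)$. Let
\[
\zeta:=\min\{1,(2d(\cdot,H)/t-1/2)_+\}.
\]
Extended by zero, $\zeta f_i$ is locally Lipschitz in $U$ and has the upper gradient $g_i\chi_{U\setminus H}+\frac2tf_i\chi_{N_t(H)\setminus H}$. Thus $\|D(\zeta\chi_F)\|(U)$ is at most the right-hand side of the claim. By the coarea formula we can take $G:=\{\zeta\le s\}$ for a suitable $s\in(0,1)$.
\end{proof}

\section{The $\theta$-boundary}\label{sec:boundary}

In this section we give a dyadic criterion for a point to belong to $\Gamma_\theta E$. First we restate the definition.

\begin{definition}
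For a measurable set $E$, a point $x\in X$, and $0<\delta\le1$, let
\[
\Theta_\delta(E,x,r):=\sup\{[E]_{B(y,t)}:\ B(y,t)\subset B(x,r),\ \delta r\le t\le r\}
\]
and $\Theta(E,x):=\lim_{\delta\to0}\liminf_{r\to0}\Theta_\delta(E,x,r)$. For $0<\theta<1$, the \emph{$\theta$-boundary} of $E$ is
\[
\Gamma_\theta E:=\{x\in X:\ \Theta(E,x)\ge\theta\ \text{ and }\ \Theta(X\setminus E,x)\ge1-\theta\}.
\]
\end{definition}

The doubling property shows that $\Theta(E,x)=0$ for $x\in O_E$, and likewise for the complement. Hence $\Gamma_\theta E\subset\partial^*E$, and \eqref{eq:Ambrosio} gives the necessity part of Theorem \ref{thm:main}:
\begin{equation}\label{eq:necessity}
P(E,\Om)<\infty\quad\Longrightarrow\quad\cH(\Gamma_\theta E\cap\Om)\le\cH(\partial^*E\cap\Om)<\infty.
\end{equation}

One can pass from cubes to balls with an arbitrarily small loss of density.

\begin{lemma}\label{lem:balls}
For every $\eps>0$ there is $\eta>0$, depending only on $\eps$ and the data, with the following property. For every cube $Q$ and every measurable set $F$ there is a ball $B(y,t)\subset Q$ with $\eta r(Q)\le t\le r(Q)$ and $[F]_{B(y,t)}\ge[F]_Q-\eps$.
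\end{lemma}

\begin{proof}
By doubling there is $c\in(0,1)$ such that $\mu(B(z_R,ar(R)/2))\ge c\mu(R)$ for every cube $R$. Choose $m,M,p\in\N$, in this order, so that
\[
(1-c)^m<\eps/2,\qquad m/M<\eps/2,\qquad Mq^p\le a/2.
\]
For $R\in\cD_l$ put $t_i:=ar_l/2+ir_{l+p}$. The annuli $B(z_R,t_{i+1})\setminus B(z_R,t_i)$, $0\le i<M$, are disjoint subsets of $R$, so one of them has measure at most $\mu(R)/M$. For this $i$, the cube $R$ is the disjoint union of three parts: the ball $B(z_R,t_i)$, the cubes of $\cD_{l+p}$ in $R$ that miss this ball, and a subset of the annulus.

Apply this decomposition to $Q$, then to each of the resulting cubes, and so on, $m$ times in all. We obtain finitely many disjoint balls $B_i\subset Q$ with radii between $aq^{pm}r(Q)/2$ and $r(Q)$. They leave uncovered a set of measure at most $((1-c)^m+m/M)\mu(Q)<\eps\mu(Q)$. Therefore $[F]_Q\le\max_i[F]_{B_i}+\eps$.
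\end{proof}

From now on we fix a measurable set $E$, a number $0<\theta<1$, and a constant $L\ge1$ that will be chosen in Proposition \ref{prop:clearing}. Define
\[
u_k(x):=[E]_Q\qquad\text{for }x\in Q\in\cD_k.
\]
Then $u_k\to\chi_E$ almost everywhere, by the Lebesgue differentiation theorem. For $j\ge0$ define the open sets
\begin{align*}
Z_j^0&:=\bigcup_{k\ge j}\big\{y\in X:\ d\big(y,\{u_k\ge\theta-Lr_k/r_j\}\big)>5r_j\big\},\\
Z_j^1&:=\bigcup_{k\ge j}\big\{y\in X:\ d\big(y,\{u_k\le\theta+Lr_k/r_j\}\big)>5r_j\big\},
\end{align*}
and the closed sets
\[
S_j:=X\setminus(Z_j^0\cup Z_j^1),\qquad K_j:=\{x\in X:\ d(x,S_i)\le6r_i\text{ for all }i\ge j\}.
\]
Finally let $K:=\bigcup_jK_j$. Note that replacing $(E,\theta)$ by $(X\setminus E,1-\theta)$ interchanges the superscripts $0$ and $1$.

\begin{proposition}\label{prop:K}
We have $K\subset\Gamma_\theta E\cap\Sigma_\beta E$, where $\beta>0$ depends only on $\theta$, $L$, and the data.
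\end{proposition}

\begin{proof}
Let $x\in K_j$ and $0<r<13r_j$. Choose $i>j$ with $13r_i\le r<13r_{i-1}$, and then $y\in S_i$ with $d(x,y)\le6r_i$. Given $\eps>0$, take $p\in\N$ with $Lq^p\le\eps$. Since $y\notin Z_i^0$, some $Q\in\cD_{i+p}$ with $[E]_Q\ge\theta-\eps$ meets $B(x,12r_i)$. Then
\[
Q\subset B(x,r)\qquad\text{and}\qquad r(Q)\ge q^{p+1}r/13.
\]
By Lemma \ref{lem:balls}, $\Theta_\delta(E,x,r)\ge\theta-2\eps$ with $\delta=\eta q^{p+1}/13$. Hence $\Theta(E,x)\ge\theta$. The choice $\eps=\theta/2$ and the doubling property give
\[
[E]_{B(x,r)}\ge\frac\theta2\,\frac{\mu(Q)}{\mu(B(x,r))}\ge\beta.
\]
The complement of $E$ is treated in the same way, using $y\notin Z_i^1$.
\end{proof}

Our obstacles will be the Borel sets
\[
W_j^0:=\{x:\ u_k(x)<\theta\text{ for all }k\ge j\},\qquad
W_j^1:=\{x:\ u_k(x)>\theta\text{ for all }k\ge j\}.
\]
As $j\to\infty$ they increase to $X\setminus E$ and to $E$, respectively, up to null sets.

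Suppose that $Q\in\cD_k$ with $k\ge j$, and that $u_i<\theta$ on $Q$ for all $j\le i\le k$. Then every point of $Q\setminus W_j^0$ lies in a subcube $R$ of $Q$ with $[E]_R\ge\theta$. Summing over the maximal such subcubes, we obtain the stopping time estimate
\begin{equation}\label{eq:stopping}
\theta\,\mu(Q\setminus W_j^0)\le\mu(E\cap Q).
\end{equation}

\begin{lemma}\label{lem:Z}
Let $y\in Z_j^0$. Then $u_j<\theta$ in $B(y,4r_j)$. Moreover, there is $k\ge j$ such that $\eps:=Lr_k/r_j<1$ and
\[
[W_j^0]_Q\ge\eps\qquad\text{for every }Q\in\cD_k\text{ that meets }B(y,4r_j).
\]
\end{lemma}

\begin{proof}
Take $k\ge j$ such that $u_k<\theta-\eps$ in $B(y,5r_j)$; necessarily $\eps<\theta$. If $j\le i\le k$, then a cube of $\cD_i$ that meets $B(y,4r_j)$ lies in $B(y,5r_j)$, and the value of $u_i$ on this cube is the mean of $u_k$ over it. Thus $u_i<\theta-\eps$ in $B(y,4r_j)$ for all $j\le i\le k$. Now \eqref{eq:stopping} gives $\mu(Q\setminus W_j^0)\le(1-\eps/\theta)\mu(Q)\le(1-\eps)\mu(Q)$.
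\end{proof}

By symmetry $u_j>\theta$ in $Z_j^1$, and so
\begin{equation}\label{eq:disjoint}
Z_j^0\cap Z_j^1=Z_j^0\cap W_j^1=Z_j^1\cap W_j^0=\emptyset.
\end{equation}

\section{Sufficiency of $\cH(\Gamma_\theta E\cap\Sigma_\beta E)<\infty$}\label{sec:sufficiency}

The aim of this section is the following estimate.

\begin{theorem}\label{thm:sufficiency}
If $L$ is a sufficiently large constant depending only on the data, then $P(E,\Om)\le C\,\cH(K\cap\Om)$ for every open set $\Om\subset X$.
\end{theorem}

For a measurable set $F$, the set where $F$ violates the obstacles at scale $r_j$ is
\[
V_j(F):=(W_j^1\setminus F)\cup(W_j^0\cap F).
\]
For a family $\cE$ of cubes, let $h(\cE):=\sum_{Q\in\cE}\mu(Q)/r(Q)$. If all the cubes of $\cE$ have generation at least $k$, then
\begin{equation}\label{eq:volume}
\mu\Big(\bigcup\cE\Big)\le r_kh(\cE).
\end{equation}

\begin{definition}
A pair $(F,\cE)$ is \emph{$j$-admissible} if $F\subset X$ is measurable, $\cE$ is a family of cubes of generation at least $j$, and $\mu(V_j(F)\setminus\bigcup\cE)=0$. For an open set $U$, let
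\[
\cC_j(U):=\inf\{P(F,U)+Lh(\cE):\ (F,\cE)\text{ is $j$-admissible}\}.
\]
\end{definition}

The pair $(E,\emptyset)$ is always admissible, and every $(j+1)$-admissible pair is $j$-admissible. Thus
\begin{equation}\label{eq:monotone}
\cC_j(\emptyset)=0\qquad\text{and}\qquad\cC_j(U)\le\cC_{j+1}(U).
\end{equation}

\begin{lemma}\label{lem:existence}
Let $U$ be open. If $\cC_j(U)<\infty$, then the infimum is attained. Moreover, $P(E,U)\le\lim_{j\to\infty}\cC_j(U)$.
\end{lemma}

\begin{proof}
Let $(F_m,\cE_m)$ be a minimizing sequence. We may assume that $F_m$ agrees with $E$ outside $U$. After passing to a subsequence, $\chi_{F_m}\to\chi_F$ almost everywhere for some set $F$. By a diagonal argument we may also assume that each cube belongs to $\cE_m$ either for all large $m$ or for no large $m$. Let $\cE$ consist of the cubes of the first kind. Lower semicontinuity and Fatou's lemma give $P(F,U)+Lh(\cE)\le\cC_j(U)$.

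To check admissibility, fix a ball $B$ and $k\ge j$. Only finitely many cubes of generations $j,\dots,k$ meet $B$. Hence by \eqref{eq:volume}, for large $m$,
\[
\mu\Big(B\cap V_j(F_m)\setminus\bigcup\cE\Big)\le r_kh(\cE_m).
\]
Letting $m\to\infty$ and then $k\to\infty$ shows that $(F,\cE)$ is $j$-admissible.

For the second claim, assume that $M:=\lim_j\cC_j(U)<\infty$, and take a minimizer $(F_j,\cE_j)$ for each $j$. By \eqref{eq:volume}, $\mu(V_j(F_j))\le r_jM$. Up to a null set,
\[
F_j\Delta E\subset V_j(F_j)\cup\big(X\setminus(W_j^0\cup W_j^1)\big).
\]
So $\chi_{F_j}\to\chi_E$ in $L^1_{\loc}(X)$, and $P(E,U)\le M$ by lower semicontinuity.
\end{proof}

Any closed set can be removed from $U$ at a controlled cost.

\begin{lemma}\label{lem:removal}
If $U$ is open and $H$ is closed, then
\[
\cC_j(U)\le\cC_j(U\setminus H)+\frac{L+2}{r_j}\,\mu(N_{2r_j}(H)).
\]
\end{lemma}

\begin{proof}
Assume that the right-hand side is finite, and let $(F,\cE)$ be $j$-admissible. Take $G$ from Lemma \ref{lem:cut} with $t=r_j$. Let $\cE'$ consist of the cubes of $\cD_j$ that meet $G$; they lie in $N_{2r_j}(H)$. Since $V_j(F\setminus G)\subset V_j(F)\cup G$, the pair $(F\setminus G,\cE\cup\cE')$ is $j$-admissible. Using it as a competitor for $\cC_j(U)$ gives the claim.
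\end{proof}

The main step is to show that minimizers have no boundary in $Z_j^0\cup Z_j^1$.

\begin{proposition}\label{prop:clearing}
If $L$ is large enough, depending only on the data, then the following holds. Let $(F,\cE)$ be a minimizer for $\cC_j(U)<\infty$, and let $\overline B(y,2r_j)\subset U$. If $y\in Z_j^0$, then $y\in O_F$. If $y\in Z_j^1$, then $y\in I_F$.
\end{proposition}

\begin{proof}
Replacing $(E,\theta,F)$ by $(X\setminus E,1-\theta,X\setminus F)$ changes neither $V_j(F)$ nor the energy. So it suffices to consider $y\in Z_j^0$. Write $r:=r_j$.

\emph{Step 1: an energy estimate.} This step uses only the fact that $W_j^1$ does not meet $B(y,4r)$, which follows from Lemma \ref{lem:Z}. Let $0<t\le s\le2r$, and let $\cE_s$ consist of the cubes of $\cE$ that are contained in $H:=\overline B(y,s)$. Take $G$ from Lemma \ref{lem:cut}. Then $H\subset G\subset B(y,4r)$, and so $V_j(F\setminus G)=V_j(F)\setminus G$. Hence $(F\setminus G,\cE\setminus\cE_s)$ is $j$-admissible. By minimality,
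\begin{equation}\label{eq:Caccioppoli}
P(F,\overline B(y,s))+Lh(\cE_s)\le\frac2t\,\mu\big(F\cap B(y,s+t)\setminus\overline B(y,s)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
P(F,B(y,2r))+Lh(\cE_{2r})\le\frac{\mu(B(y,4r))}r.
\end{equation}
Note that every cube of $\cE$ that meets $B(y,r)$ belongs to $\cE_{2r}$.

\emph{Step 2: $F$ has small density in $B(y,r)$.} Take $k$ and $\eps$ from Lemma \ref{lem:Z}, so that
\[
r_k/\eps=r/L\qquad\text{and}\qquad r_k<r/L.
\]
We divide the cubes $Q\in\cD_k$ that meet $B(y,r)$ into three classes.

The first class consists of those that are contained in a cube of $\cE$. By \eqref{eq:volume}, their total measure is at most $rh(\cE_{2r})$.

If $Q$ is not in the first class, then every cube of $\cE$ that meets $Q$ is a subcube of $Q$ of generation greater than $k$, and belongs to $\cE_{2r}$. We put $Q$ in the second class if these subcubes cover a set of measure at least $\eps\mu(Q)/2$. By \eqref{eq:volume}, the total measure of the second class is at most
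\[
\frac{2r_k}\eps\,h(\cE_{2r})=\frac{2r}L\,h(\cE_{2r}).
\]

For $Q$ in the third class, admissibility gives $\mu(Q\cap W_j^0\cap F)<\eps\mu(Q)/2$. Since $[W_j^0]_Q\ge\eps$, it follows that $[X\setminus F]_Q\ge\eps/2$. By \eqref{eq:iso1},
\[
\mu(Q\cap F)\le\frac{2C_Pr_k}\eps\,P(F,B(z_Q,2\lambda r_k))=\frac{2C_Pr}L\,P(F,B(z_Q,2\lambda r_k)).
\]
The balls $B(z_Q,2\lambda r_k)$ have bounded overlap, because the balls $B(z_Q,ar_k)$ are disjoint. They lie in $B(y,2r)$ if $L\ge2\lambda+1$.

Adding the three contributions and using \eqref{eq:energy}, we get
\[
\mu(F\cap B(y,r))\le3rh(\cE_{2r})+\frac{Cr}L\,P(F,B(y,2r))\le\frac CL\,\mu(B(y,r)).
\]

\emph{Step 3: decay of the density.} This is De Giorgi's argument; see \cite{KKLS} for the metric setting. Let $\rho_m:=(4\lambda)^{-m}r$ and $b_m:=[F]_{B(y,\rho_m)}$. By doubling, $b_{m+1}\le Cb_m$. By \eqref{eq:Caccioppoli} with $s=t=\rho_m/2=2\lambda\rho_{m+1}$,
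\[
P(F,B(y,2\lambda\rho_{m+1}))\le\frac4{\rho_m}\,\mu(F\cap B(y,\rho_m)).
\]
If $b_m$ is so small that $b_{m+1}\le1/2$, then \eqref{eq:iso2} yields
\[
b_{m+1}\le Cb_{m+1}^\sigma b_m\le Cb_m^{1+\sigma}.
\]
Hence there is $c_0>0$, depending only on the data, such that $b_m\le c_0$ implies $b_{m+1}\le b_m/2$. By Step 2, $b_0\le c_0$ when $L$ is large. Then $b_m\to0$, and so $y\in O_F$.
\end{proof}

We now fix $L$ as in Proposition \ref{prop:clearing}. It is essential that the next inequality holds with constant $1$.

\begin{proposition}\label{prop:localization}
For every open set $U$ we have $\cC_j(U)\le\cC_j(N_{3r_j}(U\cap S_j))$.
\end{proposition}

\begin{proof}
Let $U':=N_{3r_j}(U\cap S_j)$ and $U'':=N_{r_j}(U\cap S_j)$. We may assume that $\cC_j(U')<\infty$. Let $(F,\cE)$ be a minimizer for $\cC_j(U')$, and put
\[
F':=(F\setminus Z_j^0)\cup Z_j^1.
\]
By \eqref{eq:disjoint} we have $V_j(F')\subset V_j(F)$, so $(F',\cE)$ is $j$-admissible.

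If $y\in U''$, then $\overline B(y,2r_j)\subset U'$. By Proposition \ref{prop:clearing}, $U''\cap Z_j^0\subset O_F$ and $U''\cap Z_j^1\subset I_F$. Hence $\chi_{F'}=\chi_F$ almost everywhere in $U''$. The open sets $U''$, $Z_j^0$, and $Z_j^1$ cover $U$, and $\chi_{F'}$ is constant on each of the last two. Therefore
\[
P(F',U)\le P(F',U'')=P(F,U'')\le P(F,U'),
\]
and the claim follows.
\end{proof}

\begin{proposition}\label{prop:content}
For every bounded open set $U$ and every $j\ge0$,
\[
\cC_j(U)\le C\,\cH_{r_j}(K_j\cap N_{7r_j}(U)).
\]
\end{proposition}

\begin{proof}
Let the balls $B(x_l,t_l)$, with $t_l\le r_j$, cover $K_j\cap N_{7r_j}(U)$. For $i\ge j$ let
\[
J_i:=\{l:\ r_{i+1}<t_l\le r_i\},\qquad H_i:=\{x:\ d(x,\{x_l:l\in J_i\})\le7r_i\}.
\]
The set $N_{2r_i}(H_i)$ is covered by the balls $B(x_l,9r_i)$, $l\in J_i$. So by doubling,
\[
\frac{\mu(N_{2r_i}(H_i))}{r_i}\le C\sum_{l\in J_i}\frac{\mu(B(x_l,t_l))}{t_l}.
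\]
Define open sets by $U_j:=U$ and
\[
U_{i+1}:=N_{3r_i}\big((U_i\setminus H_i)\cap S_i\big),\qquad i\ge j.
\]
Applying Lemma \ref{lem:removal}, Proposition \ref{prop:localization}, and \eqref{eq:monotone}, in this order, we obtain
\begin{equation}\label{eq:step}
\cC_i(U_i)\le\cC_{i+1}(U_{i+1})+C\sum_{l\in J_i}\frac{\mu(B(x_l,t_l))}{t_l}.
\end{equation}

We claim that some $U_m$ is empty. Otherwise pick $y_m\in U_m$ for each $m$. Since $q\le1/2$, for $j\le i<m$ we have
\[
d\big(y_m,(U_i\setminus H_i)\cap S_i\big)\le3(r_i+\dots+r_{m-1})\le6r_i.
\]
In particular the sequence $(y_m)$ is bounded. It has an accumulation point $y$, and
\begin{equation}\label{eq:limit point}
d\big(y,(U_i\setminus H_i)\cap S_i\big)\le6r_i\qquad\text{for all }i\ge j.
\end{equation}
Thus $y\in K_j\cap N_{7r_j}(U)$, and so $y\in B(x_l,t_l)$ for some $i\ge j$ and $l\in J_i$. But then
\[
d(y,X\setminus H_i)\ge7r_i-d(y,x_l)>6r_i,
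\]
which contradicts \eqref{eq:limit point}.

So $\cC_m(U_m)=0$ for some $m$. Summing \eqref{eq:step} over $j\le i<m$ and taking the infimum over coverings completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficiency}]
Let $U$ be an open set whose closure is a compact subset of $\Om$. For large $j$ we have $N_{7r_j}(U)\subset\Om$. By Lemma \ref{lem:existence} and Proposition \ref{prop:content},
\[
P(E,U)\le\lim_{j\to\infty}\cC_j(U)\le C\,\cH(K\cap\Om).
\]
Now exhaust $\Om$ by such sets $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality follows from Theorem \ref{thm:sufficiency} and Proposition \ref{prop:K}. Together with \eqref{eq:necessity}, it gives the equivalence.

Suppose that $P(E,\Om)<\infty$. Since $K$ is a Borel subset of $\partial^*E$, the restriction $\nu$ of $\cH$ to $K\cap\Om$ is a finite Borel measure. By Theorem \ref{thm:sufficiency}, $P(E,U)\le C\nu(U)$ for all open $U\subset\Om$. The outer regularity of $\nu$ then gives $P(E,\Om\setminus K)=0$. By \eqref{eq:Ambrosio}, $\cH(\partial^*E\cap\Om\setminus K)=0$.
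\end{proof}

\begin{remark}\label{rem:enlarge}
Propositions \ref{prop:localization} and \ref{prop:content} use only three properties of the sets $Z_j^0$ and $Z_j^1$: they are open, they satisfy \eqref{eq:disjoint}, and Proposition \ref{prop:clearing} holds for them. We may therefore enlarge these sets as long as the three properties persist. This makes $K$ smaller, and Theorem \ref{thm:sufficiency} remains valid for the smaller set.
\end{remark}

\section{The density thresholds in $\R^n$}\label{sec:Euclid}

In this section $X=\R^n$ with $n\ge2$, and $|\cdot|$ denotes the Lebesgue measure. We begin with the explicit constant.

\begin{proof}[Proof of Theorem \ref{thm:Euclid}(a)]
Let $\theta=1/2$, and increase $L$ if necessary so that $L\ge2\cdot20^n$. We add to $Z_j^0$ the open set of points $y$ with
\begin{equation}\label{eq:new test}
|E\cap B(y,5r_j)|<\tfrac14\,5^{-n}\omega_nr_j^n,
\end{equation}
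and we add to $Z_j^1$ the corresponding set for $\R^n\setminus E$. Let us verify the conditions of Remark \ref{rem:enlarge}. Write $r:=r_j$, and let $y$ satisfy \eqref{eq:new test}.

The cubes of $\cD_j$ have volume $n^{-n/2}r^n$, and $\omega_nn^{n/2}\le(2\pi e)^{n/2}<5^n$. Hence $u_j<1/4$ in $B(y,4r)$. By symmetry, \eqref{eq:disjoint} persists.

Next let $(F,\cE)$ be a minimizer for $\cC_j(U)<\infty$, where $\overline B(y,2r)\subset U$. Step 1 of the proof of Proposition \ref{prop:clearing} applies, since $W_j^1$ does not meet $B(y,4r)$. Put $m(s):=|F\cap B(y,s)|$. By admissibility, \eqref{eq:stopping} with $k=j$, and \eqref{eq:energy},
\begin{align*}
m(r)&\le|B(y,r)\setminus W_j^0|+rh(\cE_{2r})\\
&\le2|E\cap B(y,2r)|+\frac{4^n\omega_nr^n}L\le5^{-n}\omega_nr^n.
\end{align*}
Letting $t\to0$ in \eqref{eq:Caccioppoli} gives $P(F,B(y,s))\le2m'(s)$ for almost every $s<r$. By the isoperimetric inequality and the standard formula for the perimeter of $F\cap B(y,s)$ (see \cite[Chapters 14 and 15]{Mag}), for almost every $s<r$ we have
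\[
n\omega_n^{1/n}m(s)^{1-1/n}\le P(F\cap B(y,s),\R^n)=P(F,B(y,s))+m'(s)\le3m'(s).
\]
If $m(s)>0$ for all $s>0$, integration gives $m(r)\ge3^{-n}\omega_nr^n$, a contradiction. So $y\in O_F$, as required. The points added to $Z_j^1$ are handled symmetrically.

Finally let $x\in K_j$, defined with the enlarged sets. For $i\ge j$ there is $y\in S_i$ with $|x-y|\le6r_i$. If $11r_i\le R\le22r_i$, then $B(y,5r_i)\subset B(x,R)$, and so
\[
[E]_{B(x,R)}\ge\tfrac14\,5^{-n}\,22^{-n}\ge2^{-7n-2}.
\]
The same holds for the complement. Thus $K\subset\Gamma_{1/2}E\cap\Sigma_\beta E$ with $\beta=2^{-7n-2}$, and we conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

The counterexamples come from the Baire category theorem. Let $\mathcal M$ be the complete metric space of measurable subsets of $\R^n$ of finite measure, modulo null sets, with the distance $|E\Delta F|$. A property is \emph{generic} if it holds on a residual subset of $\mathcal M$. Generically $|E|>0$.

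If $E\in\mathcal M$ has positive measure and finite perimeter, then by De Giorgi's structure theorem \cite[Chapter 15]{Mag} it blows up to a half-space at each point of a set of positive $\cH^{n-1}$-measure. Such points $x$ satisfy
\begin{equation}\label{eq:reduced}
x\in\Sigma_{1/2}E\qquad\text{and}\qquad\Theta(E,x)=\Theta(\R^n\setminus E,x)=1.
\end{equation}

\begin{proposition}\label{prop:sharp}
A generic $E\in\mathcal M$ satisfies
\[
\Theta(E,x)+\Theta(\R^n\setminus E,x)\le1\qquad\text{for every }x\in\R^n.
\]
\end{proposition}

\begin{proof}
For $m\in\N$, let $\mathcal G_m$ consist of those $E\in\mathcal M$ for which there is $r<1/m$ with
\[
\sup\big|[E]_B-[E]_{B'}\big|<1/m.
\]
Here the supremum is over all pairs of balls with radii in $[r/m,r]$ that lie in a common ball of radius $r$. The set $\mathcal G_m$ is open.

To see that it is dense, let $E_0\in\mathcal M$ and $\eps>0$. Take a continuous, compactly supported $f\colon\R^n\to[0,1]$ with $\|f-\chi_{E_0}\|_{L^1}<\eps$. Choose $r<1/m$ so that $f$ oscillates by less than $1/(2m)$ on every ball of radius $r$. Let $E_k$ be a set with $|E_k\cap Q|=\int_Qf\,dx$ for all $Q\in\cD_k$. Then $[E_k]_B\to f_B$ uniformly over balls with radii in $[r/m,r]$, so $E_k\in\mathcal G_m$ for large $k$. The sets $E_k$ lie in a fixed ball up to null sets, and $\chi_{E_k}\to f$ weakly* in $L^\infty$. Hence
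\[
|E_k\Delta E_0|=|E_0|+\int\chi_{E_k}(1-2\chi_{E_0})\,dx\to\|f-\chi_{E_0}\|_{L^1}<\eps.
\]

Now let $E\in\bigcap_m\mathcal G_m$ and $0<\delta\le1$. For each $m>1/\delta$ there is $r<1/m$ such that $\Theta_\delta(E,x,r)+\Theta_\delta(\R^n\setminus E,x,r)\le1+1/m$ for all $x$. This implies the claim.
\end{proof}

\begin{remark}
Take $E$ as in Proposition \ref{prop:sharp}, with $|E|>0$. By \eqref{eq:reduced}, $P(E,\R^n)=\infty$. Yet the set
\[
\{x:\ \Theta(E,x)\ge\theta_1,\ \Theta(\R^n\setminus E,x)\ge\theta_2\}
\]
is empty whenever $\theta_1+\theta_2>1$. So the thresholds in Theorem \ref{thm:main} are optimal. Moreover, the sets $\Gamma_\theta E$, $0<\theta<1$, are pairwise disjoint. Theorem \ref{thm:main} with $\theta=1/3$ then shows that $\cH(\Sigma_\beta E\setminus\Gamma_{1/2}E)=\infty$ for all small $\beta$. Thus the boundary in Theorem \ref{thm:main} can be much smaller than the strong boundary.
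\end{remark}

Theorem \ref{thm:Euclid}(b) will follow from a single perturbation of the half-space $\Pi:=\{x_n\le0\}$.

\begin{lemma}\label{lem:perturbation}
Let $0<\gamma<1/2$. Suppose that $T\subset B(0,2)\cap\{x_n<0\}$ is a compact set such that for every $x\in T\cup\{0\}$,
\begin{equation}\label{eq:unbalanced}
[\Pi\setminus T]_{B(x,\rho)}\notin[\gamma,1-\gamma]\qquad\text{for some }0<\rho\le1.
\end{equation}
Then a generic $E\in\mathcal M$ satisfies $\cH(\Sigma_\beta E)=0$ for all $\beta>\gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the class of finite unions of closed nondegenerate boxes with sides parallel to the axes. It is dense in $\mathcal M$. By compactness, \eqref{eq:unbalanced} persists for all $x$ in a neighborhood of $T\cup\{0\}$, even after a sufficiently small change of $T$ in measure. Enlarging $T$ slightly, we may thus assume that $T\in\mathcal P$ and that \eqref{eq:unbalanced} holds for all $x\in T\cup B(0,\eta)$, for some $0<\eta<1$.

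For $E\in\mathcal M$ and $m\in\N$ let
\[
A_m(E):=\{x:\ \gamma\le[E]_{B(x,r)}\le1-\gamma\ \text{ for all }0<r<1/m\}.
\]
These sets increase with $m$, and their union contains $\Sigma_\beta E$ for every $\beta>\gamma$. Suppose that $E_i\to E$ in $\mathcal M$ and $x_i\in A_m(E_i)$. Then $(x_i)$ is bounded, because $|E|<\infty$, and its accumulation points lie in $A_m(E)$. Consequently,
\begin{equation}\label{eq:usc}
\text{if $O\supset A_m(E)$ is open, then $O\supset A_m(E')$ for all $E'$ close to $E$.}
\end{equation}
So the sets $E$ for which $A_m(E)$ can be covered by open balls with radii $t_l$ satisfying $\sum_lt_l^{n-1}<1/m$ form an open subset of $\mathcal M$. It suffices to show that this subset is dense for each $m$. Put $\kappa:=\frac14(\eta/3)^{n-1}$. Density follows by iterating the next claim finitely many times.

\paragraph{Claim:} For every $E\in\mathcal P$ there is $E'\in\mathcal P$, arbitrarily close to $E$, with
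\[
\cH^{n-1}(A_m(E'))\le(1-\kappa)\,\cH^{n-1}(A_m(E)).
\]

\paragraph{Proof:} Since $A_m(E)\subset\partial E$, the number $\alpha:=\cH^{n-1}(A_m(E))$ is finite, and we may assume that $\alpha>0$. Choose an open set $O\supset A_m(E)$ with $\cH^{n-1}(O\cap\partial E)\le(1+\kappa)\alpha$. Near $\cH^{n-1}$-almost every point of $\partial E$, the set $E$ coincides with a half-space whose normal is a coordinate direction. Let $0<\rho_0<1/m$. By Vitali's theorem there are finitely many disjoint balls $B(p_l,3\rho_l)\subset O$, with $p_l\in\partial E$ and $\rho_l<\rho_0$, in each of which $E$ is such a half-space, and which together cover at least half of $O\cap\partial E$ in measure.

Let $T_l$ be the image of $T$ under a similarity of ratio $\rho_l$ that preserves $\mathcal P$, maps $0$ to $p_l$, and maps $\Pi$ to the corresponding half-space. Let $E'\in\mathcal P$ be the closure of $E\setminus\bigcup_lT_l$. Then $|E\Delta E'|\le C\rho_0\cH^{n-1}(\partial E)$. By \eqref{eq:usc}, $A_m(E')\subset O$ if $\rho_0$ is small.

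Clearly $A_m(E')\subset\partial E\cup\bigcup_lT_l$. The balls in \eqref{eq:unbalanced} lie in $B(0,3)$, so after scaling we see that $A_m(E')$ meets neither $T_l$ nor $B(p_l,\eta\rho_l)$, for any $l$. Hence
\[
\cH^{n-1}(A_m(E'))\le(1-2\kappa)\,\cH^{n-1}(O\cap\partial E)\le(1-\kappa)\alpha.
\]
This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Euclid}(b)]
By \eqref{eq:reduced}, a set $E\in\mathcal M$ with $|E|>0$ and $\cH(\Sigma_\beta E)=0$ has infinite perimeter. So it is enough to find a set $T$ as in Lemma \ref{lem:perturbation} for some $\gamma<\beta$.

Suppose first that $\beta>1/2-8^{-n}$, and let $T:=\overline B(-e_n/2,1/8)$. Then
\[
[\Pi\setminus T]_{B(0,1)}=1/2-8^{-n},\qquad[\Pi\setminus T]_{B(x,3/8)}\ge1-3^{-n}\quad\text{for }x\in T.
\]
Thus any $\gamma\in(1/2-8^{-n},\beta)$ will do.

Suppose next that $\gamma:=5n^{-1/2}\log n<\beta\le1/2$. This forces $n>100$, and $t:=(n^{-1}\log n)^{1/2}<1/10$. We remove from $\Pi$ most of a thin half-shell:
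\[
T:=\{x:\ 1-t^2\le|x|\le1,\ x_n\le-8t^2\}.
\]
Since $\omega_{n-1}/\omega_n\le\sqrt{(n+1)/(2\pi)}\le\sqrt n/2$, we have
\[
[\Pi\setminus T]_{B(0,1)}\le(1-t^2)^n+8t^2\,\frac{\omega_{n-1}}{\omega_n}\le\frac1n+\frac{4\log n}{\sqrt n}<\gamma.
\]
Now let $x\in T$ and $\rho:=8t<1$. Suppose that $z\in B(0,1)$ satisfies
\[
z_n<t,\qquad z\cdot x/|x|>-t,\qquad|z|^2\ge1/2.
\]
Then $x_n+\rho z_n<0$ and
\[
|x+\rho z|^2\ge(1-2t^2)-16t^2+32t^2>1,
\]
so $x+\rho z\in\Pi\setminus T$. For a unit vector $e$, the cap $\{z\in B(0,1):z\cdot e\ge t\}$ lies in $\overline B(te,\sqrt{1-t^2})$. Its relative measure in $B(0,1)$ is therefore at most $(1-t^2)^{n/2}\le n^{-1/2}$. It follows that
\[
[\Pi\setminus T]_{B(x,\rho)}\ge1-2n^{-1/2}-2^{-n/2}>1-\gamma.
\]
Thus \eqref{eq:unbalanced} holds, and the proof is complete.
\end{proof}

Let $\beta_n$ be the supremum of those $\beta\le1/2$ for which $\cH(\Sigma_\beta E)<\infty$ implies $P(E,\R^n)<\infty$ for all measurable $E\subset\R^n$. Theorem \ref{thm:Euclid} shows that $\beta_n<1/2$ and
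\[
2^{-7n-2}\le\beta_n\le5n^{-1/2}\log n.
\]
We have not determined the true rate of decay.

\begin{openproblem}
Is $\beta_n$ bounded from below by a negative power of $n$?
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{A1}L.~Ambrosio,
\textit{Fine properties of sets of finite perimeter in doubling metric measure spaces},
Set-Valued Anal. 10 (2002), 111--128.

\bibitem{AD}L.~Ambrosio and S.~Di Marino,
\textit{Equivalent definitions of BV space and of total variation on metric measure spaces},
J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{Chl}M.~Chleb\'ik,
\textit{Going beyond variation of sets},
Nonlinear Anal. 153 (2017), 230--242.

\bibitem{EB}S.~Eriksson-Bique,
\textit{A new Hausdorff content bound for limsup sets},
arXiv:2201.13412.

\bibitem{Fed}H.~Federer,
\textit{Geometric measure theory},
Springer-Verlag, New York, 1969.

\bibitem{KRS}A.~K\"aenm\"aki, T.~Rajala, and V.~Suomala,
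\textit{Existence of doubling measures via generalised nested cubes},
Proc. Amer. Math. Soc. 140 (2012), 3275--3281.

\bibitem{KKLS}J.~Kinnunen, R.~Korte, A.~Lorent, and N.~Shanmugalingam,
\textit{Regularity of sets with quasiminimal boundary surfaces in metric spaces},
J. Geom. Anal. 23 (2013), 1607--1640.

\bibitem{Kur}O.~Kurka,
\textit{Optimal quality of exceptional points for the Lebesgue density theorem},
Acta Math. Hungar. 134 (2012), 209--268.

\bibitem{L1}P.~Lahti,
\textit{A Federer-style characterization of sets of finite perimeter on metric spaces},
Calc. Var. Partial Differential Equations 56 (2017); arXiv:1612.06286.

\bibitem{L2}P.~Lahti,
\textit{Federer's characterization of sets of finite perimeter in metric spaces},
Anal. PDE 13 (2020), 1501--1519.

\bibitem{L3}P.~Lahti,
\textit{A new Federer-type characterization of sets of finite perimeter},
Arch. Ration. Mech. Anal. 236 (2020), 801--838. We quote from the version arXiv:1906.03125.

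\bibitem{LL}P.~Lahti and Y.~Li,
\textit{Lipschitz numbers and fine differentiability on metric measure spaces},
preprint 2026, arXiv:2610.29359.

\bibitem{Mag}F.~Maggi,
\textit{Sets of finite perimeter and geometric variational problems},
Cambridge University Press, Cambridge, 2012.

\bibitem{M}M.~Miranda, Jr.,
\textit{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. (9) 82 (2003), 975--1004.

\end{thebibliography}
\end{document}
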